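\documentclass[a4paper]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Vb}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title[The theorems of Kaplansky and Bass for vector bundles]{The theorems of Kaplansky and Bass for infinite-dimensional vector bundles}
\author{Claude}
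\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a noetherian scheme with an ample invertible sheaf, every infinite-dimensional vector bundle is filtered by vector bundles of finite rank, and every flat Mittag-Leffler quasi-coherent sheaf is a directed union of pure subsheaves that are locally free of finite rank. Conversely, either property forces a separated noetherian scheme to have an ample invertible sheaf. We also prove a global form of Bass' theorem that big projective modules are free. On a semi-separated noetherian scheme of finite dimension over an infinite field, the Ext-injective vector bundles of infinite rank are exactly the direct sums of copies of one canonical bundle. As applications, we describe fibrant-cofibrant replacements in the vector bundle model structure, and we extend bundles of countably infinite rank from curves to any ambient quasi-projective variety. Finally, we show that the global Bass theorem fails over finite fields.
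\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme. Following Drinfeld \cite{D}, we call a quasi-coherent sheaf on $X$ a \emph{vector bundle} if its modules of sections over affine open sets are projective, of arbitrary rank. It is a \emph{Drinfeld vector bundle} if these modules are flat and Mittag-Leffler. Denote by $\Vb$ the class of all vector bundles. Estrada, Guil Asensio, Prest and Trlifaj \cite[Corollary 1.2]{EGPT} showed that if $X$ is semi-separated and $\Vb$ generates $\Qco(X)$, then the cotorsion pair $(\Vb,\Vb^\perp)$ induces a monoidal model structure on the category $\mathbb C(\Qco(X))$ of unbounded complexes. Thus vector bundles can take the place of projective modules in the derived category of $X$. To make use of this, one has to know what they look like.

For affine $X$ there are two classical answers. By Kaplansky \cite{K}, a projective module is a direct sum of countably generated modules. By Bass \cite{B}, over a connected noetherian ring it is either finitely generated or free. In \cite[Section 3]{EGPT}, Kaplansky's theorem was carried over to schemes by replacing direct sums with filtrations, the size of the factors being bounded by an infinite cardinal depending on $X$. Estrada, Guil Asensio and Odaba\c{s}{\i} \cite{EGO} lowered the bound to $\aleph_0$ for quasi-compact semi-separated schemes. These results say nothing about a bundle of countable rank.

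Our first theorem lowers the bound from countable to finite, and identifies the schemes for which this is possible (see Section \ref{prelim} for the terminology):

\begin{theorem}\label{kaplansky}
The following are equivalent for a separated noetherian scheme $X$.
\begin{enumerate}
\item $X$ has an ample invertible sheaf.
\item Every vector bundle on $X$ is filtered by vector bundles of finite rank.
\item Every Drinfeld vector bundle on $X$ is the directed union of its pure subsheaves that are locally free of finite rank.
\item Every vector bundle on $X$ of at most countable rank is the union of an ascending sequence of subbundles of finite rank.
\end{enumerate}
\end{theorem}

A directed union as in (3) is always a Drinfeld vector bundle. So on a quasi-projective variety, Theorem \ref{kaplansky} describes both of Drinfeld's classes in terms of classical vector bundles. It is also a criterion for quasi-projectivity. For instance, (2) fails on every smooth proper non-projective variety, although each coherent sheaf on such a variety is a quotient of a bundle of finite rank.

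\begin{corollary}\label{finitetype}
Let $X$ be a noetherian scheme with an ample invertible sheaf. Then $\Vb^\perp$ consists of the sheaves $B$ such that $H^1(X,V\otimes B)=0$ for all bundles $V$ of finite rank. In particular, it is closed under direct limits.

If $X$ is quasi-projective of dimension $d\geq 1$ over an infinite field, then every vector bundle on $X$ is filtered by vector bundles of rank at most $d$.
\end{corollary}

Next we turn to Bass' theorem. Call a vector bundle $P$ \emph{universally acyclic} if $H^i(X,P\otimes N)=0$ for all $i>0$ and all $N\in\Qco(X)$. On an affine scheme every vector bundle has this property, and the following theorem then says that projective modules of constant infinite rank are free.

\begin{theorem}\label{bass}
Let $X$ be a semi-separated noetherian scheme of finite Krull dimension over an infinite field. There is a vector bundle $\Hs=\Hs_X$ of rank $\aleph_0$ such that the following are equivalent for each vector bundle $P$ of infinite rank $\kappa$.
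\begin{enumerate}
\item $P$ is universally acyclic.
\item $P\in\Vb^\perp$.
\item $P\cong\Hs^{(\kappa)}$.
\end{enumerate}
Moreover, every closed subscheme of $X$ is the zero scheme of a section of $\Hs$, and this section is unique up to an automorphism of $\Hs$.
\end{theorem}

The closest earlier work is that of de Jong, Lieblich and Shin \cite[\S4.3]{JLS}, who treat existence and uniqueness of ``very positive'' bundles on projective schemes over a field. Those bundles are by definition direct limits of bundles of finite rank that satisfy positivity conditions. Theorem \ref{bass} extends this circle of ideas. Its hypothesis on $P$ is purely cohomological, and neither its statement nor its proof requires $X$ to carry any non-trivial bundle of finite rank.

\begin{corollary}\label{absorb}
Let $X$ be as in Theorem \ref{bass}.
\begin{enumerate}
\item $E\otimes\Hs\cong\Hs$ for every vector bundle $E$ whose rank at each point is non-zero and at most countable.
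\item If $Y$ is affine and $\pi:Y\to X$ is a smooth surjection with geometrically connected fibres of positive dimension, then $\pi_*\Oh_Y\cong\Hs$.
\item $X$ has the resolution property if and only if $\Hs$ is a directed union of subbundles of finite rank.
\end{enumerate}
\end{corollary}

The terms of a fibrant and cofibrant complex lie in $\Vb\cap\Vb^\perp$. So Theorem \ref{bass} provides a global analogue of free resolutions:

\begin{corollary}\label{model}
Let $X$ be quasi-projective over an infinite field. In the vector bundle model structure on $\mathbb C(\Qco(X))$, every complex has a fibrant and cofibrant replacement of the form
$$\cdots\to\Hs^{(\kappa)}\to\Hs^{(\kappa)}\to\Hs^{(\kappa)}\to\cdots.$$
\end{corollary}

It is shown in \cite{JLS} that a bundle of infinite rank on a curve in a surface lifts to the surface away from finitely many points. Our two theorems together show that in the following setting no points have to be removed, whatever the dimension of the ambient scheme.

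\begin{corollary}\label{extend}
Let $X$ be quasi-projective over an infinite field, and let $Z\subseteq X$ be a closed subscheme of dimension at most one. Then every vector bundle of rank $\aleph_0$ on $Z$ is the restriction of a vector bundle on $X$.
\end{corollary}

Neither Bass' original theorem nor Theorem \ref{kaplansky} involves a ground field. Our last result shows that the hypothesis on the field in Theorem \ref{bass} nevertheless cannot be dropped.

\begin{theorem}\label{finitefield}
Let $X$ be a proper integral scheme of dimension at least two over a finite field. Then $X$ carries two non-isomorphic universally acyclic vector bundles of rank $\aleph_0$.
\end{theorem}

\section{Notation and Preliminaries}\label{prelim}

Throughout, $X$ is a noetherian semi-separated scheme with a fixed finite affine open cover $U_1,\dots,U_r$. The inclusion $j:U\to X$ of an affine open set is then an affine morphism. A \emph{sheaf} is a quasi-coherent sheaf. Each sheaf is the directed union of its coherent subsheaves. Cohomology of sheaves commutes with direct limits and vanishes in degrees $\geq r$. We write $M(x)=M_x\otimes k(x)$ for the fibre at a point $x$, and $F^\vee=\sHom(F,\Oh_X)$ for coherent $F$. If $E$ is flat, then $\sHom(F,E)\cong F^\vee\otimes E$. A sheaf is \emph{countable} if it is a sum of countably many coherent subsheaves, that is, if its modules of sections over the $U_i$ are countably generated.

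Being a vector bundle can be tested on an affine open cover \cite{RG}. A subsheaf $E'$ of a flat sheaf $E$ is \emph{pure} if $E/E'$ is flat. A subsheaf $E'$ of a vector bundle $E$ is a \emph{subbundle} if $E/E'$ is a vector bundle. The \emph{rank} of a vector bundle $E$ at $x$ is the cardinal $\dim_{k(x)}E(x)$, and $E$ has \emph{rank $\kappa$} if it has rank $\kappa$ at every point. A \emph{finite bundle} is a coherent vector bundle. The scheme $X$ has the \emph{resolution property} if each coherent sheaf is a quotient of a finite bundle.

A sheaf $E$ is \emph{filtered} by a class $\mathcal S$ if there is a continuous chain of subsheaves $(E_\alpha\mid\alpha\leq\sigma)$ from $0$ to $E$ with all $E_{\alpha+1}/E_\alpha$ in $\mathcal S$. We denote by $\mathcal S^\perp$ the class of sheaves $B$ with $\Ext^1(S,B)=0$ for all $S\in\mathcal S$. By Eklof's Lemma, $\Ext^1(E,B)=0$ whenever $E$ is filtered by $\mathcal S$ and $B\in\mathcal S^\perp$ (see \cite[Section 3]{EGPT}).

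The first two lemmas are standard, cf.\ \cite{B,K}.

\begin{lemma}\label{basic}
Let $E$ be a vector bundle.
\begin{enumerate}
\item Let $f:V\to E$ be a morphism from a finite bundle. The rank of $f(x)$ is lower semicontinuous in $x$. If every $f(x)$ is injective, then $f$ is an isomorphism onto a subbundle.
\item The rank of $E$ is locally constant. If it is everywhere finite (resp.\ at most countable), then $E$ is coherent (resp.\ countable).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally $E$ is a direct summand of a free module, and the image of $f$ involves only finitely many coordinates. So both claims reduce to the case of a finite matrix.

(2) The stalks of $E$ are free by \cite{K}. Hence the rank is constant on irreducible components, and so on connected components. If it is finite, choose near a point $x$ a morphism $\Oh^n\to E$ that is bijective on the fibre at $x$. By (1), near $x$ it is injective and its cokernel is a vector bundle with zero fibres, so it is an isomorphism there. Finally, $E(U_i)$ is a direct sum of countably generated modules, and each non-zero summand has a non-zero fibre at one of the finitely many generic points. This gives the countable case.
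\end{proof}

\begin{lemma}\label{retract}
Let $F$ be a coherent subsheaf of a vector bundle $E$. There are a coherent sheaf $F^+$ with $F\subseteq F^+\subseteq E$ and morphisms $\rho_i:E|_{U_i}\to F^+|_{U_i}$ that restrict to the identity on $F|_{U_i}$.
\end{lemma}

\begin{proof}
Take a dual basis $(e_b,\lambda_b)$ of $E(U_i)$. Only finitely many $\lambda_b$ are non-zero on $F(U_i)$. Put $\rho_i=\sum\lambda_b(-)e_b$, the sum being over these $b$. Choose $F^+$ to contain $F$ and the images of all the $\rho_i$.
\end{proof}

We also need the reduction to countable rank from \cite{EGO}, in the following form. Given a vector bundle $E$, fix a decomposition of each $E(U_i)$ into a direct sum of countably generated modules. Call a subsheaf $A\subseteq E$ \emph{adapted} if each $A(U_i)$ is the sum of some of these summands. Sums of adapted subsheaves are adapted, and if $A\subseteq A'$ are adapted then $A'/A$ is a vector bundle.

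\begin{lemma}\label{countable}
\begin{enumerate}
\item Each countable subsheaf of a vector bundle lies in a countable adapted subsheaf. Hence each vector bundle is filtered by countable vector bundles.
\item Each countable subsheaf of a Drinfeld vector bundle lies in a pure subsheaf which is a countable vector bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a countable $A_n\subseteq E$, enlarge each $A_n(U_i)$ to a sum of countably many of the chosen summands, and take a countable $A_{n+1}\subseteq E$ whose sections contain these sums. Then $\bigcup_nA_n$ is adapted. So $E$ is the sum of a well-ordered family of countable adapted subsheaves, and the partial sums form the required filtration.

(2) By \cite{RG} (see \cite[Section 5]{EGPT}), each countable subset of a flat Mittag-Leffler module lies in a countably generated pure submodule, and all such submodules are projective. Now argue as in (1), using these submodules.
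\end{proof}

\begin{definition}
Let $E$ be a vector bundle, $N$ a coherent sheaf and $s\in\Gamma(X,E\otimes N)$. The \emph{content} $c(s)$ is the smallest subsheaf $N'\subseteq N$ with $s\in\Gamma(X,E\otimes N')$. The section $s$ is \emph{full} if $c(s)=N$.
\end{definition}

To see that the content exists, let $U=\operatorname{Spec}R$ be open in $X$ and write $E(U)$ as a direct summand of $R^{(J)}$. Then $s|_U\in N(U)^{(J)}$, and $s|_U$ lies in $E(U)\otimes N'$ exactly when its coordinates lie in the submodule $N'$. So $c(s)(U)$ is generated by these coordinates, a description compatible with localization. For $f:N\to N_1$ we write $f_*s=(1\otimes f)(s)$. The description shows that
\begin{equation}\label{content}
c(f_*s)=f(c(s)).
\end{equation}
For $N=\Oh_X$, the content is the ideal of the zero scheme of $s$.

\section{Filtrations by Bundles of Finite Rank}

In this section we prove all the implications of Theorem \ref{kaplansky} except (4)$\Rightarrow$(1). Up to and including Theorem \ref{subbundle}, we assume that $X$ has an ample invertible sheaf $L$. Replacing $L$ by a power, we may assume it is generated by global sections $h_1,\dots,h_c$.

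The first step is a factorization property of Govorov--Lazard type (see \cite{EGO,PS} for this problem on schemes). It uses only the resolution property.

\begin{lemma}\label{factor}
Each morphism $f:F\to E$ from a coherent sheaf to a flat sheaf factors through a finite bundle.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to N\to W^{-r}\to\cdots\to W^0\to F^\vee\to0$ where the $W^i$ are finite bundles. Let $W$ be the complex formed by the $W^i$, and let $C=W^\vee$. Then $C$ is concentrated in degrees $0,\dots,r$, and there is a canonical chain map $F\to C$. Since $E$ is flat and $H^{r+1}(X,N\otimes E)=0$, the induced map
$$\Hom_{\mathbb D(\Qco(X))}(C,E)=\mathbb H^0(X,W\otimes E)\longrightarrow H^0(X,F^\vee\otimes E)=\Hom(F,E)$$
is onto. Represent a preimage of $f$ by a quasi-isomorphism $B\to C$ and a chain map $B\to E$. As $B$ has bounded coherent cohomology and the finite bundles generate $\Qco(X)$, we may take for $B$ a bounded above complex of finite bundles.

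Put $V=\Coker(B^{-1}\to B^0)$. The complex $\cdots\to B^{-1}\to B^0$ is a resolution of $V$, so for each point $x$,
$$\operatorname{Tor}_1(V_x,k(x))=H^{-1}(B\otimes k(x))=H^{-1}(C\otimes k(x))=0.$$
Hence $V$ is a finite bundle. Applying $H^0$, we see that $f$ is the composite $F\to H^0(C)\cong H^0(B)\subseteq V\to E$.
\end{proof}

The morphism $V\to E$ obtained in this way may drop rank, and the main problem is to replace it by one that does not. Ampleness enters here. For a coherent subsheaf $G\subseteq E$, let $G[x]$ denote the image of $G(x)\to E(x)$. We identify sections of $E\otimes L^a$ with morphisms $L^{-a}\to E$. For such a section $t$, the notation $t(x)\notin G[x]$ means that the image of $t(x)$ is not contained in $G[x]$.

\begin{lemma}\label{room}
Let $E$ be a vector bundle whose rank at each point is infinite, let $G\subseteq E$ be coherent, and let $n,m_0\geq0$. There are integers $m_1,\dots,m_n\geq m_0$ and a morphism $u:T=\bigoplus_{l=1}^nL^{-m_l}\to E$ such that $T(x)\to E(x)/G[x]$ is injective for all $x\in X$.
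\end{lemma}

\begin{proof}
It suffices to treat $n=1$, since we can then replace $G$ by $G+\Img u$ and repeat.

We claim that for each $z\in X$ there are $a,b\geq1$ with $b\mid a$, and sections $t\in\Gamma(X,E\otimes L^a)$ and $f\in\Gamma(X,L^b)$, such that $z\in X_f$ and $t(x)\notin G[x]$ for all $x\in X_f$. Take $G^+$ and $\rho_i$ as in Lemma \ref{retract}, with $z\in U_i$. The space $E(z)$ is infinite-dimensional, and $E$ is a quotient of a direct sum of negative powers of $L$. So there is a $t$ with $t(z)\notin G^+[z]$. Then $(1-\rho_i)t$ does not vanish at $z$, hence it vanishes nowhere on some neighbourhood $X_f\subseteq U_i$ of $z$. Since $1-\rho_i$ annihilates $G[x]$, we have $t(x)\notin G[x]$ on $X_f$. To obtain $b\mid a$, pick $h_l$ with $h_l(z)\neq0$, replace $f$ by $fh_l$, and then multiply $t$ by a suitable power of $h_l$. This proves the claim.

Put $G_1=G$. Suppose that $G_j$ and $f_1,\dots,f_{j-1}$ are defined, and that some point $z$ lies outside $X_{f_1}\cup\dots\cup X_{f_{j-1}}$. Apply the claim to $G_j$ and $z$ to get $t_j,f_j$ of degrees $a_j,b_j$, and put $G_{j+1}=G_j+\Img t_j$. As $X$ is noetherian, the sets $X_{f_j}$ cover $X$ after finitely many steps. Let $m$ be a common multiple of the $b_j$ that exceeds $m_0$ and all the $a_j$, and put
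$$u=\sum_jf_j^{(m-a_j)/b_j}\,t_j\in\Gamma(X,E\otimes L^m).$$
Given $x$, let $j$ be the largest index with $f_j(x)\neq0$. At $x$ the later terms vanish, the earlier ones lie in $G_j[x]$, and the $j$th does not. So $u(x)\notin G_j[x]$, and $G_j[x]\supseteq G[x]$.
\end{proof}

\begin{theorem}\label{subbundle}
Each coherent subsheaf $F$ of a vector bundle $E$ is contained in a subbundle of finite rank.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(2) we may assume that $X$ is connected and $E$ has infinite rank. Take $F^+$ and $\rho_i$ as in Lemma \ref{retract}. By Lemma \ref{factor}, the inclusion of $F^+$ factors as
$$F^+\xrightarrow{\ \alpha\ }V\xrightarrow{\ \varphi\ }E$$
with $V$ a finite bundle. Let $Q=V/\alpha(F)$. Choose $e\geq0$ such that $Q^\vee\otimes L^e$ is generated by global sections $\psi_1,\dots,\psi_n$. These define a morphism $\psi:V\to(L^e)^n$ that vanishes on $\alpha(F)$. We first show that
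\begin{equation}\label{joint}
\Ker\varphi(x)\cap\Ker\psi(x)=0\quad\text{for all }x\in X.
\end{equation}
Let $x\in U_i$ and $0\neq v\in\Ker\varphi(x)$. The endomorphism $\theta=1-\alpha\rho_i\varphi$ of $V|_{U_i}$ annihilates $\alpha(F)$, and $\theta(x)v=v$. Choose near $x$ a linear form $\mu$ on $V$ with $\mu(x)v\neq0$. Then $\mu\theta$ is a local section of $Q^\vee$ that does not annihilate $v$. After trivializing $L$ near $x$, it is a linear combination of the $\psi_j$. So $\psi(x)v\neq0$, which proves \eqref{joint}.

There may be no non-zero morphism $L^e\to E$, so $\psi$ cannot simply be used to perturb $\varphi$. We enlarge $V$ instead. Lemma \ref{room}, applied to $G=\varphi(V)$, gives
$$u:T=\bigoplus_{j=1}^n\bigoplus_{l=1}^cL^{-m_{jl}}\longrightarrow E$$
with $m_{jl}\geq0$. Define $\pi:T\to(L^e)^n$ by mapping the summand $(j,l)$ to the $j$th copy of $L^e$ through $h_l^{e+m_{jl}}$. The $h_l$ have no common zero, so $\pi$ is onto. Hence
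$$V'=\Ker\big((\psi,-\pi):V\oplus T\to(L^e)^n\big)$$
is a finite bundle, and $V'(x)$ consists of the pairs $(v,t)$ with $\psi(x)v=\pi(x)t$.

Let $\varphi':V'\to E$ be the restriction of $(\varphi,u)$. Suppose that $(v,t)\in V'(x)$ satisfies $\varphi(x)v+u(x)t=0$. Then $u(x)t\in G[x]$, so $t=0$. It follows that $\varphi(x)v=0$ and $\psi(x)v=0$, so $v=0$ by \eqref{joint}. By Lemma \ref{basic}(1), $\varphi'$ is an isomorphism onto a subbundle of $E$. This subbundle contains $F$, because $(\alpha,0)$ maps $F$ into $V'$ and its composite with $\varphi'$ is the inclusion.
\end{proof}

\emph{The proof of {\rm(1)$\Rightarrow$(3)$\Rightarrow$(4)$\Leftrightarrow$(2)} in Theorem \ref{kaplansky}.}
Assume (1). By Lemma \ref{countable}(2) and Theorem \ref{subbundle}, each coherent subsheaf of a Drinfeld vector bundle lies in a pure subsheaf which is a finite bundle. This gives (3). A pure embedding is injective on fibres, so (3) implies (4) by Lemma \ref{basic}. If (4) holds, we obtain (2) by refining the filtration of Lemma \ref{countable}(1).

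Assume (2), and let $(E_\alpha\mid\alpha\leq\sigma)$ be a filtration by finite bundles. All quotients $E_\beta/E_\alpha$ are vector bundles. We show by induction that each $E_\alpha$ is a directed union of finite subbundles, which implies (4). The limit step is clear. Let $V=E_{\alpha+1}/E_\alpha$. The class of the extension $E_{\alpha+1}$ in $H^1(X,V^\vee\otimes E_\alpha)$ comes from $H^1(X,V^\vee\otimes W)$ for some finite subbundle $W\subseteq E_\alpha$. So there is a coherent $W'\subseteq E_{\alpha+1}$ with $W'\cap E_\alpha=W$ and $W'+E_\alpha=E_{\alpha+1}$. For each finite subbundle $W_1\supseteq W$ of $E_\alpha$, we have $E_{\alpha+1}/(W'+W_1)\cong E_\alpha/W_1$. Thus the $W'+W_1$ are finite subbundles, and $E_{\alpha+1}$ is their directed union. \qed

\section{Universally Acyclic Bundles}

In this section $X$ is any noetherian semi-separated scheme. We study a sheaf $B$ through the functor
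$$T_B(N)=\Gamma(X,B\otimes N)$$
from coherent sheaves to abelian groups. The same formula extends $T_B$ to a functor on $\Qco(X)$ that commutes with direct limits.

\begin{lemma}\label{functor}
\begin{enumerate}
\item Each natural transformation $T_B\to T_{B'}$ is induced by a unique morphism $B\to B'$.
\item A vector bundle $P$ is universally acyclic if and only if $T_P$ preserves epimorphisms of coherent sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The transformation extends to $\Qco(X)$ by direct limits. For an affine open set $j:U=\operatorname{Spec}R\to X$ and an $R$-module $M$, the projection formula gives $T_B(j_*\widetilde M)=B(U)\otimes_RM$. Taking $M=R$, we get maps $B(U)\to B'(U)$. By naturality they are $R$-linear and compatible with restriction. So they form a morphism $B\to B'$, which is the only possible candidate. It induces the given transformation on each $j_*\widetilde M$, because $B(U)\otimes_RM$ is generated by the images of $B(U)$ under the maps coming from $R\to M$. It therefore does so on each $N$, because $T_{B'}(N)$ embeds in $\prod_iB'(U_i)\otimes N(U_i)$.

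(2) Necessity is clear. If $T_P$ preserves epimorphisms of coherent sheaves, then by direct limits it is exact on $\Qco(X)$. Each $N$ embeds in $N'=\bigoplus_ij_{i*}(N|_{U_i})$, where $j_i:U_i\to X$, and $P\otimes N'$ has no higher cohomology. Hence $H^1(X,P\otimes N)=0$ for all $N$, and dimension shifting finishes the proof.
\end{proof}

\begin{definition}
A \emph{tower} is a sequence $D_0\leftarrow D_1\leftarrow\cdots$ of epimorphisms of coherent sheaves. It \emph{represents} a vector bundle $E$ if $T_E\cong\varinjlim_n\Hom(D_n,-)$. It is \emph{projective} if for each $n$ and each epimorphism $D'\to D_n$ of coherent sheaves, some transition map $D_m\to D_n$ factors through $D'\to D_n$.
\end{definition}

\begin{lemma}\label{represent}
Let $E$ be a countable vector bundle.
\begin{enumerate}
\item There are coherent sheaves $N_l$ and \emph{test sections} $t_l\in T_E(N_l)$, $l<\omega$, such that each $t\in T_E(N)$ with $N$ coherent equals $f_*t_l$ for some $l$ and some $f:N_l\to N$.
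\item Let $(D_n)$ be a tower with compatible full sections $e_n\in T_E(D_n)$. Suppose that each $t_l$ is the image of some $e_n$ under a morphism $D_n\to N_l$. Then the tower represents $E$ via $f\mapsto f_*e_n$. Such a tower always exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $E$ as an ascending union of coherent subsheaves $F_l$. Put $N_l=F_l^\vee$, and let $t_l\in T_E(N_l)=\Hom(F_l,E)$ be the inclusion. Each $t\in T_E(N)$ comes from a section of some $F_l\otimes N$. Contraction with this section is a morphism $f:F_l^\vee\to N$, and a local computation with a dual basis gives $f_*t_l=t$.

(2) The map $\varinjlim\Hom(D_n,N)\to T_E(N)$ is onto by (1). It is injective because $f_*e_n=0$ implies $f(D_n)=0$ by \eqref{content}. For the existence, take $e_n=(t_0,\dots,t_n)$ and $D_n=c(e_n)\subseteq N_0\oplus\dots\oplus N_n$.
\end{proof}

\begin{lemma}\label{covers}
Let $D$ be a coherent sheaf.
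\begin{enumerate}
\item For each affine open set $U$ there is an epimorphism $D_U\to D$ with $D_U$ coherent and $D_U|_U$ free.
\item There are epimorphisms $D^{[m]}\to D$, $m<\omega$, of coherent sheaves with the following property: for each epimorphism $D'\to D$, one of them factors through $D'\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an epimorphism $\Oh_U^a\to D|_U$. Since $j_*$ is exact, the fibre product $D\times_{j_*j^*D}j_*\Oh_U^a$ maps onto $D$. Its restriction to $U$ is $\Oh_U^a$. Any sufficiently large coherent subsheaf has the same two properties.

(2) Let $I_i$ be the ideal of the reduced complement of $U_i$, and put $D^{[m]}=\bigoplus_iI_i^mD_{U_i}$. This maps onto $D$, because the $i$th summand does so over $U_i$. We use Deligne's formula \cite{De}: for coherent $G$ and any sheaf $M$,
$$\Hom(G|_{U_i},M|_{U_i})=\varinjlim_m\Hom(I_i^mG,M).$$
Over $U_i$, the morphism $D_{U_i}\to D$ lifts to $D'$. By the formula, the lift extends to $I_i^mD_{U_i}\to D'$ for large $m$. Increasing $m$, we can make the extension commute with the maps to $D$.
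\end{proof}

\begin{lemma}\label{tower}
Each coherent sheaf $D_0$ is the first term of a projective tower. Each projective tower $(D_n)$ represents the sheaf $P=\varinjlim D_n^\vee$, which is a countable universally acyclic vector bundle. The section of $P\otimes N$ given by $f:D_n\to N$ has content $f(D_n)$.
\end{lemma}

\begin{proof}
Given $D_0,\dots,D_n$, form the fibre product over $D_n$ of the pullbacks of the epimorphisms $D_a^{[m]}\to D_a$, for $a,m\leq n$. It maps onto $D_n$. Take for $D_{n+1}$ this sheaf, or any coherent sheaf with a morphism to it such that the composite to $D_n$ is onto. By Lemma \ref{covers}(2), the resulting tower is projective.

Now let $(D_n)$ be projective and let $U=\operatorname{Spec}R$ be open in $X$. By Lemma \ref{covers}(1), after passing to a subsequence, each map $D_{n+1}(U)\to D_n(U)$ factors through a free module $A_n$ of finite rank. Thus the inverse systems $(A_n)$ and $(D_n(U))$ are interleaved, and $P(U)=\varinjlim A_n^*$. For each $R$-module $M$ we get
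$$\Ext^1_R(P(U),M)={\varprojlim}^1(A_n\otimes M)={\varprojlim}^1(D_n(U)\otimes M)=0,$$
since the last system has surjective transition maps. So $P$ is a countable vector bundle. Also,
$$P(U)\otimes M=\varinjlim\Hom_R(A_n,M)=\varinjlim\Hom_R(D_n(U),M).$$
Hence the natural map $P\otimes N\to\varinjlim\sHom(D_n,N)$ is an isomorphism. Taking global sections, we see that the tower represents $P$. Projectivity of the tower implies that $T_P$ preserves epimorphisms, so Lemma \ref{functor}(2) applies. Finally, since the transition maps are onto, the class of $f$ comes from a subsheaf $N'\subseteq N$ exactly when $f(D_n)\subseteq N'$.
\end{proof}

\begin{notation}\label{H}
Let $P_0$ be represented by a projective tower with $D_0=\Oh_X$, and put $\Hs=P_0^{(\omega)}$. By Lemma \ref{tower}, $\Hs$ is a universally acyclic bundle of rank $\aleph_0$ with a nowhere vanishing section. Through this section, each vector bundle $E$ is a subbundle of the universally acyclic bundle $E\otimes\Hs$.
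\end{notation}

\emph{The proof of {\rm(4)$\Rightarrow$(1)} in Theorem \ref{kaplansky}.}
We may assume that $X$ is connected. Let $U=\operatorname{Spec}R$ be open in $X$. Since $X$ is separated, the map $\Oh_X(U')\otimes_{\mathbb Z}R\to\Oh_X(U'\cap U)$ is onto for each affine open $U'$. So $j_*\Oh_U$ is generated by its global sections, that is, by $R$. Applying the exact functor $T_\Hs$ to the epimorphism $\Oh_X^{(R)}\to j_*\Oh_U$, we see that $\Gamma(X,\Hs)$ generates the $R$-module $\Hs(U)$. As $\Hs$ is countable, there is an exact sequence
\begin{equation}\label{kernel}
0\to E\to\Oh_X^{(\omega)}\to\Hs\to0.
\end{equation}
It is locally split, so $E$ is a countable vector bundle. By (4), $E$ is an ascending union of finite subbundles $V_n$. Choose $a_0<a_1<\cdots$ with $V_n\subseteq\Oh_X^{a_n}$. Then $Q_n=\Oh_X^{a_n}/V_n$ is a globally generated finite bundle, and $\Hs=\varinjlim Q_n$.

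Let $I_i$ be the ideal of the reduced complement of $U_i$. If $x\in U_i$ is a closed point of $X$, then $I_i\to k(x)$ is onto, so some section of $\Hs\otimes I_i\subseteq\Hs$ does not vanish at $x$. Zero sets of sections are closed, and each non-empty closed set contains a closed point. Hence finitely many such sections have no common zero. For large $n$, they all come from sections of the corresponding sheaves $Q_n\otimes I_i$.

Fix such an $n$, and let $x\in X$. There are an index $i$ and a section $s$ of $Q_n$ that vanishes outside $U_i$ and does not vanish at $x$. Complete $s(x)$ to a basis of $Q_n(x)$ by values of global sections. The exterior product of $s$ with these sections is a section $\sigma$ of $\det Q_n$ such that $x\in X_\sigma\subseteq U_i$. The set $X_\sigma$ is affine, being the non-vanishing locus of a section of an invertible sheaf on the affine scheme $U_i$. So $X$ is covered by affine sets of the form $X_\sigma$, and $\det Q_n$ is ample. \qed

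\begin{remark}
(a) Let $X$ be a proper complex variety of positive dimension on which each globally generated invertible sheaf is trivial. Smooth toric threefolds of this kind exist by \cite{FP}. Choose the generators in \eqref{kernel} linearly independent, so that $\Gamma(X,E)=0$. We have $E\neq0$, since otherwise $\Oh_X$ would be universally acyclic and $X$ affine. If $V\subseteq E$ is a finite subbundle, then $V^\vee$ is globally generated with trivial determinant. So $V$ is trivial, and hence zero. Thus $E$ has no non-zero subbundle of finite rank at all.

(b) In Theorem \ref{kaplansky}, ``separated'' cannot be weakened to ``semi-separated''. The affine line with a doubled origin has no ample invertible sheaf. It satisfies (4), because there the saturation of a coherent subsheaf of a vector bundle is a finite subbundle.
\end{remark}

We close the section with two lemmas that reduce Theorem \ref{bass} to a uniqueness statement in rank $\aleph_0$.

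\begin{lemma}\label{ext}
If $P$ is a universally acyclic bundle, then $P\otimes M\in\Vb^\perp$ for each sheaf $M$. The class $\Vb\cap\Vb^\perp$ consists exactly of the universally acyclic bundles.
\end{lemma}

\begin{proof}
Put $B=P\otimes M$. By Eklof's Lemma and Lemma \ref{countable}(1), it suffices to split each exact sequence $0\to B\to G\to E\to0$ where $E$ is a countable vector bundle. The sequence is locally split and $H^1(X,B\otimes N)=0$ for all $N$. So $0\to T_B\to T_G\to T_E\to0$ is exact. Represent $E$ by $(D_n,e_n)$ as in Lemma \ref{represent}(2). The maps $T_B(D_{n+1})\to T_B(D_n)$ are onto because $T_P$ is exact. Hence the $e_n$ lift to compatible elements of the groups $T_G(D_n)$. These define a natural section of $T_G\to T_E$, and the sequence splits by Lemma \ref{functor}(1).

Taking $M=\Oh_X$ gives one half of the second claim. Conversely, if $P\in\Vb\cap\Vb^\perp$, then the subbundle $P\subseteq P\otimes\Hs$ is a direct summand, so $P$ is universally acyclic.
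\end{proof}

\begin{lemma}\label{decompose}
Each universally acyclic bundle $P$ is a direct sum of countable universally acyclic bundles.
\end{lemma}

\begin{proof}
Let $A\subseteq P$ be countable and adapted, with test sections $t_l\in T_A(N_l)$. Lift each $t_l$ to $T_P(N_l^{[m]})$ for every $m$. These countably many lifts are defined over a countable adapted subsheaf $A'\supseteq A$. If $N'\to N$ is an epimorphism of coherent sheaves, then each $t\in T_A(N)$ lifts to $T_{A'}(N')$. Indeed, $t=f_*t_l$ for some $f$ and $l$, and some $N_l^{[m]}\to N_l$ factors through $N_l\times_NN'$. By Lemma \ref{functor}(2), the union of the chain $A\subseteq A'\subseteq A''\subseteq\cdots$ is universally acyclic. So if $P\neq0$, it has a non-zero countable adapted universally acyclic subsheaf.

If $P_\alpha\subseteq P$ is adapted and universally acyclic, then $P/P_\alpha$ is universally acyclic and inherits the chosen decompositions. Universal acyclicity is also preserved by extensions and by unions of chains. We thus obtain a filtration $(P_\alpha)$ of $P$ by adapted universally acyclic subsheaves whose consecutive quotients are countable and universally acyclic. Each inclusion $P_\alpha\subseteq P_{\alpha+1}$ splits by Lemma \ref{ext}.
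\end{proof}

\section{Uniqueness and Applications}

In this section $X$ has finite Krull dimension and is a scheme over an infinite field $k$. We begin with the general position argument of Serre \cite{S} and Eisenbud--Evans \cite{EE}, with constant coefficients.

\begin{lemma}\label{general}
Let $S$ be a noetherian $k$-scheme of finite dimension, and let $s_0,\dots,s_m$ be sections of a vector bundle on $S$. For $y\in S$, let $\nu(y)$ be the dimension of the span of the $s_i(y)$, and let $d(y)=\dim\overline{\{y\}}$. Suppose that $\nu(y)>\min(m,d(y))$ for all $y$. Then $s_0+\sum_{i\geq1}c_is_i$ vanishes nowhere for some $c_i\in k$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Call $y$ \emph{critical} if $\nu(y)=d(y)+1\leq m$. If $y$ is critical and $\nu(y)=n$, then each proper generization $y'$ of $y$ has $d(y')\geq n$, hence $\nu(y')>n$. So $y$ is a generic point of the closed set $\{\nu\leq n\}$. It follows that there are only finitely many critical points.

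Put $s_i'=s_i+b_is_m$ for $i<m$, with $b_i\in k$ to be chosen. At a critical point $y$ there is a non-trivial relation $\sum_{i\leq m}a_is_i(y)=0$ over $k(y)$, and
$$\sum_{i<m}a_is'_i(y)=\Big(\sum_{i<m}a_ib_i-a_m\Big)s_m(y).$$
The tuples $(b_i)$ for which the coefficient on the right vanishes form a proper, possibly empty, affine subspace of $k^m$. As $k$ is infinite, we can avoid these finitely many subspaces. Then the span is unchanged at the critical points. Elsewhere its dimension drops by at most one. So $s'_0,\dots,s'_{m-1}$ satisfy the hypothesis with $m-1$ in place of $m$.
\end{proof}

\begin{lemma}\label{lift}
Let $P$ be a universally acyclic bundle of infinite rank, and let $D'\to D$ be an epimorphism of coherent sheaves. Then each full section $s\in T_P(D)$ lifts to a full section in $T_P(D')$.
\end{lemma}

\begin{proof}
Let $N=\Ker(D'\to D)$, and let $\pi:\mathbf P(D')=\operatorname{Proj}\operatorname{Sym}D'\to X$ be the projection. Each $t\in T_P(D')$ induces a section $\tilde t$ of the vector bundle $\pi^*P\otimes\Oh(1)$. By the description of the content in coordinates, the zero set of $\tilde t$ is $\mathbf P(D'/c(t))$. So $t$ is full if and only if $\tilde t$ vanishes nowhere.

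Since $T_P$ is exact, $s$ has a lift $t_0\in T_P(D')$. For any lift $t$ of $s$, the section $\tilde t$ has no zero on the closed subscheme $\mathbf P(D)$, because $s$ is full. It remains to deal with $S=\mathbf P(D')\setminus\mathbf P(D)$, which we may assume to be non-empty. This is a noetherian scheme of some finite dimension $e$, and $\pi^*N\to\Oh(1)$ is onto over $S$.

Let $x\in X$ be a closed point. By Lemma \ref{basic}(1), there is an epimorphism $\lambda:P\to\Oh^{e+1}$ defined near $x$. The composite
$$T_P(N)\to P(x)\otimes N(x)\to N(x)^{e+1}$$
is onto. By Nakayama's Lemma, there are finitely many elements $t\in T_P(N)$ whose images under $\lambda\otimes1$ generate $N^{e+1}$ on a neighbourhood of $x$. At each point $y\in S$ over this neighbourhood, the span of the values $\tilde t(y)$ maps onto the fibre of $\Oh(1)^{e+1}$. Finitely many such neighbourhoods cover $X$. So there are $t_1,\dots,t_m\in T_P(N)$ such that the $\tilde t_i(y)$ span a space of dimension greater than $e$ at each $y\in S$. By Lemma \ref{general}, some $t=t_0+\sum c_it_i$ gives a section $\tilde t$ without zeros on $S$. This $t$ is a full lift of $s$.
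\end{proof}

We can now run a back-and-forth argument. It is the one familiar from projective Fra\"{\i}ss\'e limits \cite{IS}, applied to epimorphisms of coherent sheaves.

\begin{theorem}\label{unique}
Let $P$ and $Q$ be universally acyclic bundles of rank $\aleph_0$. Let $D$ be a coherent sheaf, and let $p\in T_P(D)$ and $q\in T_Q(D)$ be full. Then there is an isomorphism $P\to Q$ that carries $p$ to $q$.
\end{theorem}

\begin{proof}
Both bundles are countable by Lemma \ref{basic}(2), so they have test sections. We construct a tower $(D_n)$ with compatible full sections $p_n\in T_P(D_n)$ and $q_n\in T_Q(D_n)$, starting from $(D_0,p_0,q_0)=(D,p,q)$.

Let $n=2l$, and let $t_l\in T_P(N_l)$ be the $l$th test section of $P$. Put
$$p_{n+1}=(p_n,t_l),\qquad D_{n+1}=c(p_{n+1})\subseteq D_n\oplus N_l.$$
The projection $D_{n+1}\to D_n$ is onto by \eqref{content}, and the other projection maps $p_{n+1}$ to $t_l$. By Lemma \ref{lift}, $q_n$ lifts to a full section $q_{n+1}\in T_Q(D_{n+1})$. For $n=2l+1$ we proceed in the same way with $P$ and $Q$ interchanged.

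By Lemma \ref{represent}(2), the tower represents both $P$ and $Q$. The resulting isomorphism $T_P\cong T_Q$ carries $p$ to $q$. It comes from an isomorphism $P\cong Q$ by Lemma \ref{functor}(1).
\end{proof}

\emph{The proof of Theorem \ref{bass}.}
Take $\Hs$ as in Notation \ref{H}. We may assume that $X$ is connected. Lemma \ref{ext} gives (1)$\Leftrightarrow$(2), and (3)$\Rightarrow$(1) is clear. Assume (1). For $\kappa=\aleph_0$, Theorem \ref{unique} with $D=0$ gives $P\cong\Hs\cong\Hs^{(\omega)}$. For $\kappa>\aleph_0$, the decomposition in Lemma \ref{decompose} has exactly $\kappa$ non-zero summands. Divide them into $\kappa$ countably infinite families. The sum of each family is universally acyclic of rank $\aleph_0$, so it is isomorphic to $\Hs$.

A section of $\Hs$ whose zero scheme has ideal $I$ is the same as a full element of $T_\Hs(I)$. Such an element exists by Lemma \ref{lift} applied to $I\to0$. It is unique up to an automorphism by Theorem \ref{unique}. \qed

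\medskip
\emph{The proof of Corollary \ref{finitetype}.}
For a finite bundle $V$ we have $\Ext^1(V^\vee,B)=H^1(X,V\otimes B)$. So the first part, which needs no field, follows from Theorem \ref{kaplansky}(2) and Eklof's Lemma. For the second part we may assume that $X$ is connected. A finite bundle of rank greater than $d$ has a globally generated twist, and this twist has a nowhere vanishing section by Lemma \ref{general}. So the bundle has an invertible subbundle. Using this repeatedly, we refine the filtration in Theorem \ref{kaplansky}(2). \qed

\medskip
\emph{The proof of Corollary \ref{absorb}.}
In (1), the bundle $E\otimes\Hs$ is universally acyclic of rank $\aleph_0$. In (2), the morphism $\pi$ is affine. A smooth algebra with geometrically integral fibres is a projective module \cite[I.3.3.1]{RG}, so $\pi_*\Oh_Y$ is a vector bundle of rank $\aleph_0$. It is universally acyclic because $H^i(X,\pi_*\Oh_Y\otimes N)=H^i(Y,\pi^*N)$. Thus (1) and (2) follow from Theorem \ref{bass}.

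If $X$ has the resolution property, the tower in Notation \ref{H} can be chosen to consist of finite bundles. Then the $D_n^\vee$ are subbundles exhausting $P_0$, and by Theorem \ref{bass} the choice of tower does not affect $\Hs$. Conversely, suppose that $\Hs$ is a directed union of finite subbundles, and let $D$ be coherent. By Lemma \ref{lift} there is a full section of $\Hs\otimes D$. It is a full section of $V\otimes D$ for some finite subbundle $V$, that is, an epimorphism $V^\vee\to D$. \qed

\medskip
\emph{The proof of Corollary \ref{model}.}
In the model structure of \cite[Corollary 1.2]{EGPT}, cofibrant complexes have terms in $\Vb$, fibrant complexes have terms in $\Vb^\perp$, and a contractible complex with terms in $\Vb\cap\Vb^\perp$ is both fibrant and cofibrant. Take any fibrant and cofibrant replacement, and let $\kappa$ be an infinite cardinal bounding the ranks of its terms. Add to it a contractible complex with all terms $\Hs^{(\kappa)}$, and apply Theorem \ref{bass} in each degree. \qed

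\medskip
\emph{The proof of Corollary \ref{extend}.}
Let $I$ be the ideal of $Z$, and write $\bar M=M|_Z$. By the projection formula, $\bar\Hs$ is universally acyclic on $Z$, so $\bar\Hs\cong\Hs_Z$. Let $L$ be an ample invertible sheaf on $X$ generated by $h_1,\dots,h_c$. Choose an epimorphism $\bigoplus_{n<\omega}L^{-a_n}\to\Hs\otimes I$.

Let $E$ be the given bundle on $Z$. Applying Lemma \ref{room} and Theorem \ref{subbundle} alternately, we find finite subbundles $0=V_0\subseteq V_1\subseteq\cdots$ exhausting $E$, bundles $T_n=\bigoplus_{l=1}^cL^{-m_{nl}}$ with $m_{nl}\geq a_n$, and morphisms $\bar T_n\to V_{n+1}$ that embed $\bar T_n$ as a subbundle of $V_{n+1}/V_n$. Put $T=\bigoplus_nT_n$. Then $\bar T$ is a subbundle of $E$. Powers of the $h_l$ map $T_n$ onto $L^{-a_n}$, so there is an epimorphism $\tau:T\to\Hs\otimes I$.

Put $P=(T\otimes\Hs)\oplus\Hs$, and regard $T$ as a subbundle of the first summand. By Lemma \ref{ext}, the inclusion $\bar T\to\bar T\otimes\bar\Hs$ extends to $\beta:E\to\bar T\otimes\bar\Hs$. Let $\gamma$ be the composite
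$$E\to E/\bar T\subseteq(E/\bar T\oplus\Oh_Z)\otimes\bar\Hs\cong\bar\Hs,$$
where we use Corollary \ref{absorb}(1). Then $(\beta,\gamma)$ embeds $E$ as a subbundle of $\bar P$, extending the inclusion of $\bar T$. Its cokernel $C$ has rank $\aleph_0$. For each sheaf $N$ on $Z$ and each $i>0$,
$$H^i(Z,C\otimes N)\cong H^{i+1}(Z,E\otimes N)=0.$$
So $C\cong\bar\Hs$ by Theorem \ref{bass}. We obtain an epimorphism $\bar\varphi:\bar P\to\bar\Hs$ with kernel $E$. It vanishes on $\bar T$.

By Lemma \ref{ext}, $\Ext^1(P/T,\Hs\otimes I)=0$. Hence $\bar\varphi$ lifts to a morphism $\varphi_1:P\to\Hs$ vanishing on $T$, and $\tau$ extends to a morphism $\varphi_2:P\to\Hs\otimes I\subseteq\Hs$. The sum $\varphi=\varphi_1+\varphi_2$ lifts $\bar\varphi$, and its image contains $\Hs\otimes I$. So $\varphi$ is onto. Its kernel is a vector bundle on $X$ whose restriction to $Z$ is $E$. \qed

\section{Varieties over Finite Fields}

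In this section $X$ is a proper integral scheme of dimension at least two over a finite field. We show that Lemma \ref{lift} fails already for the epimorphism $\Oh_X\to0$. Call a coherent sheaf \emph{deficient} if it has no epimorphism onto $\Oh_X$.

\begin{lemma}\label{deficient}
Let $D'\to D$ be an epimorphism of coherent sheaves with $D$ deficient. Then $D'$ has a deficient subsheaf $D''$ that maps onto $D$.
\end{lemma}

\begin{proof}
Let $N=\Ker(D'\to D)$. The set $\Hom(D',\Oh_X)$ is finite. Let $\varphi_1,\dots,\varphi_n$ be the epimorphisms in it. None of them factors through $D$, so each $\varphi_i(N)$ is a non-zero ideal. Choose distinct closed points $x_1,\dots,x_n$ in the regular locus of $X$ such that $\varphi_i(N)$ is the unit ideal at $x_i$. The $\varphi_i$ induce a morphism $D'\to\bigoplus_ik(x_i)$ whose restriction to $N$ is onto. So its kernel $D''$ satisfies $D''+N=D'$, and hence maps onto $D$.

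The local rings at the $x_i$ have depth at least two, so $\Ext^1(k(x_i),\Oh_X)=0$. Hence each morphism $D''\to\Oh_X$ extends to $D'$. If it were onto, the extension would be one of the $\varphi_i$. But $\varphi_i(D'')$ lies in the ideal of $x_i$.
\end{proof}

\emph{The proof of Theorem \ref{finitefield}.}
Let $x$ be a closed point. The sheaf $D_0=k(x)$ is deficient. In the construction of a projective tower in Lemma \ref{tower}, we can use Lemma \ref{deficient} at each step to make every $D_n$ deficient. Let $P$ be the countable universally acyclic bundle represented by this tower. The content of each global section of $P$ is the image of a morphism $D_n\to\Oh_X$, so it is a proper ideal. Thus every global section of $P$ has a zero.

We have $P\neq0$ because $T_P(D_0)\neq0$. By universal acyclicity, $\Gamma(X,P)$ maps onto $P_x/\mathfrak m_x^nP_x$ for every $n$, so it is infinite-dimensional. Hence $P$ is not coherent, and it has rank $\aleph_0$ by Lemma \ref{basic}(2). The bundle $\Hs$ of Notation \ref{H} is also universally acyclic of rank $\aleph_0$, but it has a nowhere vanishing section. So $P\not\cong\Hs$. \qed

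\end{document}
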